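# Sparse Wigner Random Banded Matrices: Exact Domain of Validity of the Saddle-Point and Breit–Wigner Forms of the Local Spectral Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fyodorov, Chubykalo, Izrailev and Casati derived a saddle-point equation for the local spectral density of states (LDOS) of sparse banded matrices with a linearly growing diagonal. They left its domain of validity open. We prove that, as the band size tends to infinity, the equation is asymptotically exact if and only if $\ell+S\to\infty$. Here $S$ is the sparsity and $\ell$ is the golden-rule width in units of the level spacing. For $\ell\ge1$ we give an explicit error bound valid at every sparsity. We also find necessary and sufficient conditions for the Breit–Wigner law. They correct the original predictions in two ways: the law fails when the number of nonzero elements per row is fixed, and it survives in the perturbative regime when the sparsity diverges.

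---

Random banded matrices are basic models of quantum chaos and of disordered wires. Wigner [1] introduced a version with linearly growing diagonal elements, which is used to describe complex nuclei and atoms [2]. Its main observable is the LDOS, or strength function. This is the spectral measure $\mu$ of one basis state, which gives each eigenvalue the weight $|\psi(0)|^2$ of its eigenvector. The ensemble average $\rho=\langle\mu\rangle$ is commonly approximated by the Breit–Wigner (BW) formula

$$\rho_{BW}(E)=\frac{\Gamma/2\pi}{E^2+\Gamma^2/4}.\tag{1}$$

Fyodorov, Chubykalo, Izrailev and Casati [3] allowed the band to be sparse and obtained a closed equation for $\rho$ by a saddle-point method. They stated that it is exact in the nonperturbative regime at fixed sparsity, and that a rigorous estimate of its range is hard to obtain in general. They also argued that the method requires $\Gamma$ to exceed the level spacing, and that (1) arises even at a fixed number of nonzero elements per row.

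Later rigorous work covers neighbouring situations. Limit laws are known for dense band matrices with a diagonal term [4]. For graphs of bounded mean degree, equations of the same type follow from characteristic functions or from local convergence to a tree [5]. These are limit theorems in which the diagonal, if present, stays on the scale of the perturbation. Fine local laws and golden-rule relaxation are known for weak dense mean-field perturbations [6,7]. Local laws are also known for sparse mean-field matrices of polynomially growing degree with a bounded diagonal [8]. To our knowledge, none of these results determines where the equation of [3], or the formula (1), holds for sparse bands. We answer both questions in this letter. The tree recursion and the use of characteristic functions are taken from [3,5].

Consider on $\ell^2(\mathbb Z)$ the symmetric matrix

$$H_{nm}=\alpha n\,\delta_{nm}+t_{nm},\qquad\alpha>0.\tag{2}$$

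The $t_{nm}$, $n\le m$, are independent. With probability $(M/b)f((n-m)/b)$ the element $t_{nm}$ is a copy of $t=V\tau$, and otherwise it is zero. Here $b\ge1$ and $0<M\le b$. The law of $\tau$ is symmetric, with variance 1 and a finite fourth moment. The profile $f\ge0$ is even and nonincreasing on $[0,\infty)$, and

$$f(0)=\int_0^\infty f=1,\qquad 1-f(x)\le C|x|,\qquad\int x^2f(x)\,dx<\infty .$$

Step, exponential and Gaussian profiles are included. We fix $f$ and the law of $\tau$; constants in $\lesssim$ depend only on them. The parameters $\alpha,b,M,V$ are free. Put

$$S=\frac bM,\quad s=\frac{V^2}{S},\quad B=\alpha b,\quad \Gamma=\frac{2\pi s}{\alpha},\quad \ell=\frac\Gamma\alpha,\quad R^2=2sb,\quad\gamma=\min(\Gamma,R).$$

Thus $\ell$ is the length $l_{max}$ of [3], and $\gamma$ is the natural energy scale of the line. The variance of $t_{0j}$ is $s_j=sf(j/b)$. Throughout, $\eta=\operatorname{Im}z>0$ and $G=(H-z)^{-1}$, so that $G_{00}$ is the Stieltjes transform of $\mu$.

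The operator $H$ is almost surely essentially self-adjoint on finitely supported vectors. Indeed, for $\chi_N(n)=(1-|n|/N)_+$ we have $\langle\|[H,\chi_N]\|_{HS}^2\rangle\le2\sum_js_jj^2/N$. If $H\psi=\pm i\psi$ with $\psi\in\ell^2$, then $\|\chi_N\psi\|^2\le\|[H,\chi_N]\|\,\|\psi\|^2$, which tends to zero along a subsequence.

We first define the solution of the equation of [3]. Let $\mathcal S$ be the class of Stieltjes transforms of probability measures. Let $(u_i,t_i)$ be a Poisson process with intensity $(M/B)f(u/B)\,du$ times the law of $t$. For a random $g\in\mathcal S$ with independent copies $g_i$, set

$$\Phi g(z)=-\Big(z+\sum_it_i^2g_i(z-u_i)\Big)^{-1},\qquad \Psi_g(z,\omega)=\frac MB\int f(u/B)\big\langle1-e^{i\omega t^2g(z-u)}\big\rangle du .$$

The iterate $\Phi^kg$ is computed on a Poisson tree of depth $k$. Changing the boundary values changes it on average by at most $(2/\eta)(R/\eta)^{2k}$. Hence the iterates converge for $\eta>R$, and by Vitali's theorem for all $z$. The limit $g_*$ is the unique fixed point of $\Phi$ in law. Let $\rho_*$ be the measure with transform $\langle g_*\rangle$.

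For $\operatorname{Im}w>0$ and $a\ge0$ we have $1-e^{-ia/w}=\int_0^\infty\sqrt{a/\omega'}\,J_1(2\sqrt{a\omega'})\,e^{i\omega'w}d\omega'$. Therefore $\Psi=\Psi_{g_*}$ satisfies

$$\begin{aligned}\Psi(z,\omega)&=\frac{M\sqrt\omega}{B}\int du\,f(u/B)\int_0^\infty\frac{d\omega'}{\sqrt{\omega'}}\big\langle|t|J_1(2|t|\sqrt{\omega\omega'})\big\rangle\,e^{i\omega'(z-u)-\Psi(z-u,\omega')},\\ \langle g_*(z)\rangle&=i\int_0^\infty e^{i\omega z-\Psi(z,\omega)}d\omega .\end{aligned}\tag{3}$$

After the substitution $\omega=\omega_1/2V$, these are Eqs. (5)–(6) of [3] at complex energy. Our results are the following.

**Theorem 1.** *If $\ell\ge1$, then for all $z$ and all values of the remaining parameters*

$$\big|\langle G_{00}(z)\rangle-\langle g_*(z)\rangle\big|\lesssim\frac{s}{\eta^3}\Big(1+\frac\gamma\eta\Big)^7\log\Big(e+\frac V\eta\Big).\tag{4}$$

**Theorem 2.** *Let $b\to\infty$. Then $\gamma\big[\langle G_{00}(\gamma z)\rangle-\langle g_*(\gamma z)\rangle\big]\to0$ for every $z$ if and only if $\ell+S\to\infty$.*

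To describe the line shape, let $P_M$ be the law with characteristic function $e^{-\Lambda_M(\theta)}$, where

$$\Lambda_M(\theta)=2M\int_0^\infty f(x)\Big\langle1-\cos\frac{\theta\tau^2}{2\pi Mx}\Big\rangle dx .\tag{5}$$

For finite $M$ this is a compound Poisson law, with an atom at zero of mass at least $e^{-2M}$. We set $P_0=\delta_0$. The substitution $x\to x/M$ and monotone convergence give $\Lambda_\infty(\theta)=|\theta|/2$, so $P_\infty$ is (1) with $\Gamma=1$.

**Theorem 3.** *Measure energies in units of $\Gamma$, and let convergence of measures be weak.*

*(a) If $\ell/b\to0$ and $M\to M_0\in[0,\infty]$, then $\rho_*\to P_{M_0}$. If also $\ell+S\to\infty$, then $\rho\to P_{M_0}$.*

*(b) The BW law $\rho\to P_\infty$ holds if and only if*

$$\ell/b\to0,\qquad M\to\infty,\qquad\ell+S\to\infty.\tag{6}$$

*(c) Assume (6). If $\ell/S\to\infty$, then $\mu\to P_\infty$ in probability. If $\ell/S\to0$, then $\mu$ is asymptotically a single peak: for some random $\lambda_0$ and every $z$, $\Gamma[G_{00}(\Gamma z)-(\lambda_0-\Gamma z)^{-1}]\to0$ in probability.*

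At a *fixed number* $M$, the limit $\alpha b/V\to\infty$ therefore gives $P_M$ and not the Lorentzian. The linear approximation to $\Psi$ used in [3] requires $\theta\ll M$, while the centre of the line is determined by $\theta\gtrsim1$.

At *fixed sparsity*, Theorem 1 proves the exactness asserted in [3] and supplies a rate. Put $\varepsilon=s/\gamma^2\asymp1/\min(b,\ell)$. At resolution $\eta=\gamma$ the error, in units of $1/\gamma$, is

$$O\big(\varepsilon\log(e+\varepsilon S)\big),\tag{7}$$

uniformly in energy. The prefactor $s/\eta^3$ in (4) cannot be improved. For the step profile and integer $b$, the second moments of $\rho$ and $\rho_*$ differ by $s$, so the left side of (4) is asymptotic to $s/\eta^3$ as $z\to i\infty$.

We turn to the proofs, beginning with some elementary facts. Let $G^{(k)}$ be the resolvent with row and column $k$ deleted, extended by zeros. The Schur formula reads

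$$G_{00}=-\frac1{z+\Sigma},\qquad\Sigma=\Sigma^\circ-t_{00},\qquad\Sigma^\circ=\sum_{j,k}t_{0j}G^{(0)}_{jk}t_{k0}=D+Q,$$

where $D$ collects the terms $j=k$ and $Q$ the others. The Ward identity $\sum_j|G_{jk}|^2=\operatorname{Im}G_{kk}/\eta$ and the formula $G_{jj}-G^{(k)}_{jj}=G_{jk}^2/G_{kk}$ give

$$\sum_j|G_{jj}-G^{(k)}_{jj}|\le\frac{\xi_k}\eta,\qquad\xi_k:=\frac{\operatorname{Im}G_{kk}}{|G_{kk}|}\le1.\tag{8}$$

By translation, $G_{jj}(\cdot)$ has the law of $G_{00}(\cdot-\alpha j)$. The law of $H$ is also invariant under the joint reflection $n\to-n$, $H\to-H$.

If $g\in\mathcal S$ and $\operatorname{Im}\zeta\ge0$, then $g_\zeta:=g/(1-\zeta g)$ belongs to $\mathcal S$. Every $g\in\mathcal S$ obeys $\sum_j\operatorname{Im}g(z-\alpha j)\le\pi/\alpha+1/\eta$. Hence

$$\sum_js_j\operatorname{Im}g(z-\alpha j)\le K:=s\min\Big(\frac\pi\alpha+\frac1\eta,\frac{3b}\eta\Big).\tag{9}$$

Note that $K\ge s/\eta$, and that $K\lesssim\Gamma$ when $\eta\ge\alpha$.

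Call $\varphi$ *admissible* if it is 1-Lipschitz on the closed upper half-plane and $\varphi(0)=0$. Define

$$Y_\varphi=\sum_js_j\varphi(G_{jj}),\quad Y^\circ_\varphi=\sum_js_j\varphi(G^{(0)}_{jj}),\quad\bar Y_\varphi=\frac s\alpha\int f(u/B)\langle\varphi(G_{00}(z-u))\rangle du .$$

Let $v=v(\eta)<\infty$ be the supremum of $\operatorname{Var}Y_\varphi$ over admissible $\varphi$ and over $\operatorname{Re}z$. By (8), $|Y^\circ_\varphi-Y_\varphi|\le s/\eta$. The mean $\langle Y_\varphi\rangle$ is a Riemann sum for $\bar Y_\varphi$. The integrand has total variation $\lesssim1/\eta$, because $\int|g'(z-u)|du\le\pi/\eta$ for $g\in\mathcal S$. Thus

$$|\langle Y_\varphi^\circ\rangle-\bar Y_\varphi|\lesssim s/\eta,\qquad\langle|Y^\circ_\varphi-\bar Y_\varphi|^2\rangle\lesssim v+s^2/\eta^2.\tag{10}$$

From (8), (9) and the Ward identity we also obtain

$$\sum_js_j\langle\operatorname{Im}G^{(0)}_{jj}\rangle\le2K,\qquad\langle|Q|^2\rangle=2\sum_{j\ne k}s_js_k\langle|G^{(0)}_{jk}|^2\rangle\le\frac{4sK}\eta.\tag{11}$$

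The first lemma shows that the law of $G_{00}$ is almost a fixed point of $\Phi$.

**Lemma 1.** *For $\omega>0$,*

$$\big|\langle e^{i\omega\Sigma^\circ(z)}\rangle-e^{-\Psi_{G_{00}}(z,\omega)}\big|\lesssim\omega s/\eta+\omega^2(sK/\eta+v).$$

*Proof.* Both $D$ and $D+Q$ lie in the closed upper half-plane. Averaging over the signs of the $t_{0j}$ leaves $D$ unchanged and gives $Q$ mean zero. By Taylor's formula, dropping $Q$ costs at most $\omega^2\langle|Q|^2\rangle/2$.

Take the admissible function $\varphi(g)=\langle1-e^{i\omega t^2g}\rangle_t/(\omega V^2)$, where $\langle\cdot\rangle_t$ averages over $t$ only. Then $\operatorname{Re}\varphi\ge0$ and $\omega\bar Y_\varphi=\Psi_{G_{00}}$. Given $G^{(0)}$, the mean of $e^{i\omega D}$ is $\prod_j(1-a_j)$, with $a_j=\omega s_j\varphi(G^{(0)}_{jj})$. All the factors $1-a_j$ and $e^{-a_j}$ lie in the unit disc. So this product differs from $e^{-\omega Y^\circ_\varphi}$ by at most $\frac12\sum|a_j|^2$. By (11) and $|G^{(0)}_{jj}|^2\le\operatorname{Im}G^{(0)}_{jj}/\eta$, the mean of this error is at most $\omega^2sK/\eta$.

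Finally, expand $e^{-\omega Y^\circ_\varphi}$ to first order around $\bar Y_\varphi$ in the right half-plane and use (10). ∎

It remains to bound $v$. The difficulty is that one element of size $V$ may greatly exceed $\Gamma$, while the band may be arbitrarily wider than $\Gamma$. We use a truncation that preserves the class $\mathcal S$.

**Lemma 2.** *Let $\eta\ge\alpha$ and $0<L\le\infty$. There is an even integrable function $0\le k_L\le1$, independent of $z$, such that $\mathcal C_L(z)=\int k_L(x)\,dx/(x-z)$ satisfies*

$$\langle\min(|\Sigma(z)|,L)^2\rangle\lesssim\Gamma\min(L,V^2/\eta)+\Gamma\eta+v+\Gamma^2\big(1+|\mathcal C_L(z)|^2\big).\tag{12}$$

*For every $L'\ge\eta$,*

$$|\mathcal C_L(i\eta)|\le\pi,\qquad\sum_{n:\,|\operatorname{Re}z-\alpha n|\le L'}|\mathcal C_L(z-\alpha n)|^2\lesssim L'/\alpha.\tag{13}$$

*Moreover, $\operatorname{Var}\Sigma(z)\lesssim V^2(1+\Gamma/\eta)+v$.*

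*Proof.* Put $w_j=t_{0j}^2G^{(0)}_{jj}$ and $\psi_j=w_j/(1-iw_j/L)$. The function $\varphi(g)=V^{-2}\langle t^2g_{it^2/L}\rangle_t$ is admissible and maps $\mathcal S$ into $\mathcal S$. Given $G^{(0)}$, the $\psi_j$ are independent and their sum has mean $Y^\circ_\varphi$.

We have $|\psi_j|^2\le L\operatorname{Im}\psi_j$ and $|\psi_j|\le|w_j|$. Using (8) and (9) with the first inequality, and (11) and the fourth moment of $\tau$ with the second, we find

$$\sum_j\langle|\psi_j|^2\rangle\lesssim\Gamma\min(L,V^2/\eta).$$

Next, $|w_j-\psi_j|=|w_j||\psi_j|/L$ and $|\psi_j|\ge\frac12\min(|w_j|,L)$. These imply $\min(|w_j-\psi_j|,L)\le4|\psi_j|^2/L$, and so

$$\min(|D|,L)^2\le2\Big|\sum_j\psi_j\Big|^2+8\sum_j|\psi_j|^2 .$$

Average this using (10). Add the contributions of $Q$ and $t_{00}$, noting that $s\lesssim\Gamma\eta$. We obtain (12) with $|\bar Y_\varphi|^2$ in place of $\Gamma^2|\mathcal C_L|^2$. For $L=\infty$ the same decomposition gives the variance bound.

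By reflection symmetry, $\langle\varphi(G_{00})\rangle$ is the transform of an even probability measure. Let $k_L$ be its convolution with $f(\cdot/B)$. Then $\bar Y_\varphi=(\Gamma/2\pi)\mathcal C_L$, which proves (12).

Evenness gives the first bound in (13). For the second, split $k_L$ at $|x|=4L'$. By evenness the outer part contributes $O(1)$ to each value $\mathcal C_L(z-\alpha n)$. By Plancherel's theorem, the transform of the inner part has squared $L^2$ norm $\lesssim L'$ on every horizontal line. Apply the submean inequality on discs of radius $\eta/2$, which overlap $\lesssim\eta/\alpha$ times. ∎

**Lemma 3.** *We always have $v\lesssim sR^2K/\eta^3$. If $\eta\ge\alpha$, then also*

$$v\lesssim s\,\frac\Gamma\eta\Big(1+\frac\Gamma\eta\Big)^2\log\Big(e+\frac V\eta\Big).\tag{14}$$

*Proof.* We use the Efron–Stein inequality [9]. For a function $Y$ of independent variables $X_i$, it states that $\operatorname{Var}Y\le\sum_i\langle|Y-Y_i|^2\rangle$ whenever $Y_i$ does not depend on $X_i$.

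First resample one element $t_{kl}$, and mark the new quantities by primes. Put $a_k=\sum_js_j|G_{jk}|^2\le s/\eta^2$. The resolvent identity and the Cauchy–Schwarz inequality give

$$|Y_\varphi-Y_\varphi'|\le|t_{kl}-t_{kl}'|\big(\sqrt{a_ka_l'}+\sqrt{a_la_k'}\big).$$

Bounding either the primed or the unprimed factors by $s/\eta^2$, we obtain

$$|Y_\varphi-Y'_\varphi|^2\le\frac{4s}{\eta^2}\big[t_{kl}^2(a_k'+a_l')+t_{kl}'^{\,2}(a_k+a_l)\big].$$

In each product the factors are independent. Since $\sum_k\langle a_k\rangle\le K/\eta$ and $\sum_js_j\lesssim R^2$, the first bound follows.

For (14), take $X_k=(t_{kj})_{j\ge k}$ and let $Y_k$ be computed from $G^{(k)}$. By (8),

$$v\le(s/\eta)^2\sup_{\operatorname{Re}z}I,\qquad I=\sum_k\langle\xi_0(z-\alpha k)^2\rangle .$$

Since $\xi_0=\operatorname{Im}(z+\Sigma)/|z+\Sigma|$, we have

$$\xi_0(z)^2\lesssim\frac{\eta^2+\min(|\Sigma(z)|,L)^2}{L^2}\qquad\text{if }|\operatorname{Re}z|\ge L/2.\tag{15}$$

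Let $L_0=\eta+\Gamma+\sqrt v$. The terms with $|\operatorname{Re}z-\alpha k|\le L_0$ contribute $\lesssim L_0/\alpha$ to $I$. For $L=2^nL_0$, $n\ge1$, Lemma 2 bounds the contribution of the shell $L/2<|\operatorname{Re}z-\alpha k|\le L$ by a constant times

$$\frac1{\alpha L}\big[L_0^2+\Gamma\min(L,V^2/\eta)\big].$$

Summing gives $\alpha I\lesssim\eta+\sqrt v+\Gamma\mathcal L$, where $\mathcal L=\log(e+V/\eta)$. Therefore

$$v\lesssim\frac{s\Gamma}{\eta^2}\big(\eta+\Gamma\mathcal L+\sqrt v\big).$$

Solving this inequality and using $s\lesssim\Gamma\eta$ gives (14). ∎

The map $\Phi$ is easily seen to contract when $\eta\gtrsim\gamma$. The next lemma extends stability to smaller $\eta$ at a polynomial cost. For a random $g\in\mathcal S$ define

$$m_g(z,\zeta)=\langle g_\zeta(z)\rangle,\qquad\sigma_g(z,\zeta)=\frac MB\int f(u/B)\langle t^2m_g(z-u,t^2\zeta)\rangle_t\,du .$$

Let $\|\cdot\|_y$ be the supremum over $\operatorname{Im}z\ge y$ and $\operatorname{Im}\zeta\ge0$. We write $f(u/B)=\int\mathbf 1_{|u|\le r}\,\nu(dr)$ almost everywhere, with $\nu$ a probability measure.

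**Lemma 4.** *Suppose $\|m_g-m_{\Phi g}\|_y\le A(y)$ for $y\ge\eta/2$, where $y^2A(y)$ is nonincreasing. Then*

$$|\langle g(z)\rangle-\langle g_*(z)\rangle|\lesssim(1+\gamma/\eta)^3A(\eta/2).$$

*Proof.* We first show that for any random $g,g'\in\mathcal S$ and every $k\ge1$,

$$\|m_{\Phi^kg}-m_{\Phi^kg'}\|_y\le y^{-2}\|\sigma_g-\sigma_{g'}\|_y.\tag{16}$$

Condition on the tree up to depth $k-1$. Give each vertex of depth $k$ a copy of $g'$ with probability $a$, and a copy of $g$ otherwise. The root value, with the shift $\zeta$, is the entry $\mathcal G_{00}$ of the resolvent of the finite tree. The vertices of depth $k$ and the number $\zeta$ act on it as absorbing diagonal terms. Hence $\|\mathcal G\|\le1/y$ and $\operatorname{Im}\mathcal G_{xx}\ge0$.

Let $x$ have depth $k-1$, and let $e_x$ be the sum of the $u_i$ along the path to $x$. Attaching one more child $(u,t,g)$ to $x$ is a rank-one perturbation. It changes $\mathcal G_{00}$ by $\mathcal G_{0x}^2\,t^2g_{t^2\mathcal G_{xx}}(z-e_x-u)$.

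The derivative of a Poisson average is the mean effect of adding one point, integrated against the derivative of the intensity [10]. Thus

$$\frac d{da}\langle\mathcal G_{00}\rangle=\Big\langle\sum_x\mathcal G_{0x}^2\,(\sigma_{g'}-\sigma_g)(z-e_x,\mathcal G_{xx})\Big\rangle .$$

Since $\sum_x|\mathcal G_{0x}|^2\le y^{-2}$, this proves (16).

Next, suppose $\|m_g-m_{g'}\|_x\le A_0y^2/x^2$ for all $x\ge y$. Then

$$\|\sigma_g-\sigma_{g'}\|_y\le A_0\min(R^2,\Gamma y).\tag{17}$$

The bound with $R^2$ is immediate. For the other, deform each integral over $|u|\le r$ into two vertical rays. Together they contribute at most $2A_0y$, and the prefactor is $s/\alpha=\Gamma/2\pi$.

Put $\delta_k(y)=\|\sigma_{\Phi^{k+1}g}-\sigma_{\Phi^kg}\|_y$ and $d_k=m_{\Phi^{k+1}g}-m_{\Phi^kg}$. At $y_0=2\gamma+\eta$, (16) and (17) give $\delta_{k+1}(y_0)\le\frac12\delta_k(y_0)$. With $\Delta=4\eta^{-2}\delta_0(\eta/2)$, we therefore have for $k\ge1$

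$$\|d_k\|_{\eta/2}\le\Delta,\qquad\|d_k\|_{y_0}\le2^{1-k}\Delta .$$

The three lines theorem gives $|d_k(z,0)|\le\Delta\,2^{-(k-1)/(4W)}$, where $W=1+\gamma/\eta$. The sum over $k\ge1$ is $\lesssim W\Delta$. By (17), $\Delta\lesssim W^2A(\eta/2)$. Add the term $k=0$ and use $\langle\Phi^kg\rangle\to\langle g_*\rangle$. ∎

*Proof of Theorem 1.* If $\gamma=\Gamma$ and $\eta<2\alpha$, the right side of (4) is $\gtrsim\ell^2/\eta$ and there is nothing to prove. In all other cases, for $y\ge\eta/2$, (9) and Lemma 3 give

$$1+\frac{K(y)}y+\frac{v(y)}s\lesssim(1+\gamma/y)^4\log(e+V/y).$$

For $g=G_{00}$ we have

$$m_g-m_{\Phi g}=i\int_0^\infty e^{i\omega(z+\zeta)}\big[\langle e^{i\omega\Sigma}\rangle-e^{-\Psi_g}\big]d\omega .$$

The independent term $t_{00}$ changes $\langle e^{i\omega\Sigma}\rangle$ by at most $\omega^2s/2$. By Lemma 1, Lemma 4 applies with $A(y)=Csy^{-3}(1+\gamma/y)^4\log(e+V/y)$. ∎

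We now consider lines that are narrow compared with the energy band $B$. In this regime $\Psi_g$ hardly depends on $g$.

**Lemma 5.** *Let $g=G_{00}$ or $g=g_*$. If $y\ge\Gamma$ and $q=y/B\le\frac12$, then for $\theta>0$*

$$|\Psi_g(iy,\theta/\Gamma)-\Lambda_M(\theta)|\lesssim\theta\,q^{1/4}\log(1/q).$$

*Proof.* The measure $\mu_g$ of $g$ has mean second moment $\lesssim R^2\lesssim qB^2$. Put $\omega=\theta/\Gamma$ and

$$F(w)=\langle1-e^{i\omega t^2g(w)}\rangle,\qquad F_0(w)=\langle1-e^{-i\omega t^2/w}\rangle .$$

The two quantities to be compared are the $\nu$-averages of

$$T_r=\frac MB\int_{-r}^rF(u+iy)\,du,\qquad T_r^0=\frac MB\int_{-r}^rF_0(u)\,du .$$

Note that $(M/B)\omega V^2=\theta/2\pi$. We have $|T_r|\lesssim\theta\log(2+r/y)$ and $0\le T_r^0\le\theta/2$. The set $r<q^{1/4}B$ has $\nu$-measure $\lesssim q^{1/4}$, so its contribution satisfies the claimed bound.

Let $r\ge q^{1/4}B$. Deform the integral of $F-F_0$ over $[-r,r]+iy$ into the rays $w=\pm r+ix$, $x\ge y$. On these rays

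$$\langle|g(w)+1/w|\rangle\le\Big\langle\int\frac{|\lambda|\,\mu_g(d\lambda)}{|w||\lambda-w|}\Big\rangle\lesssim\frac R{x\max(r,x)} .$$

Replacing $F$ by $F_0$ thus costs $\lesssim\theta(R/r)\log(2+r/y)$. The function $F_0$ is bounded in the upper half-plane, and moving its segment down to the real axis costs $\lesssim\theta y/r$. Both errors satisfy the claimed bound. ∎

*Proof of Theorem 3(a).* By Vitali's theorem it suffices to prove convergence of the transforms at $z=iy$, with $y/\Gamma\ge1$ fixed. For $\rho_*$ this follows from (3) and Lemma 5.

For $\rho$, the case $M_0=0$ is immediate, since row 0 vanishes with probability at least $1-3M$. So assume $M\gtrsim1$, and pass to a subsequence. If $S/\ell$ is bounded, then $\ell\to\infty$ and (7) applies. It remains to treat the case $S/\ell\to\infty$, in which $S\to\infty$ and $\ell$ may be arbitrarily small. Here we show that $\Sigma$ hardly changes when $\eta$ is raised far above the level spacing.

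Put

$$U=\frac{V^2}\Gamma=\frac{\alpha S}{2\pi},\qquad y'=\sqrt{U\max(\alpha,V)},\qquad L=\sqrt{Uy'} .$$

Then $\Gamma\ll V$ and $\max(\alpha,V)\ll y'\ll L\ll U\lesssim B$.

We first need a tail bound. The Schur formula at $z=iL$ gives

$$\int\frac{\lambda^2\mu(d\lambda)}{\lambda^2+L^2}=\frac{|\Sigma|^2+L\operatorname{Im}\Sigma}{|iL+\Sigma|^2}\le\frac{\min(|\Sigma|,L)^2}{L^2}+\frac{\operatorname{Im}\Sigma}L.\tag{18}$$

By (11)–(14), it follows that $\rho(|\lambda|>L/2)\lesssim\Gamma/L$. Splitting $\rho$ at $|\lambda|=L/2$, we find for $x\ge\Gamma$

$$\sum_{|\alpha j|>L}\langle\operatorname{Im}G_{jj}(ix)\rangle\lesssim\frac x{\alpha L}+\frac\Gamma L\Big(\frac1\alpha+\frac1x\Big)\lesssim\frac{x+s/x}{\alpha L}.\tag{19}$$

The same final bound holds for $G^{(0)}$. To see this, use $G_{j0}=-G_{00}\sum_kG^{(0)}_{jk}t_{k0}$ and the Ward identity to obtain

$$\langle\operatorname{Im}G^{(0)}_{jj}\rangle\le\langle\operatorname{Im}G_{jj}\rangle+\frac s{x^2}\langle\operatorname{Im}G^{(0)}_{jj}\rangle .$$

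This settles $x\ge\sqrt{2s}$. For smaller $x$, use the fact that $x\operatorname{Im}G^{(0)}_{jj}(ix)$ is nondecreasing in $x$.

Let $\Sigma^{far}$ be the part of $\Sigma^\circ$ with $|\alpha j|,|\alpha k|>L$. Outside an event of probability at most $(1+2L/\alpha)/S\to0$, we have $\Sigma=\Sigma^\circ=\Sigma^{far}$. By (19) for $G^{(0)}$,

$$\langle\operatorname{Im}\Sigma^{far}(ix)\rangle\lesssim(\Gamma/L)(x+s/x).\tag{20}$$

Since $\Sigma^{far}$ is the transform of a positive measure, its derivative at $ix$ has modulus at most $\operatorname{Im}\Sigma^{far}(ix)/x$. Integration gives

$$\langle|\Sigma^{far}(iy)-\Sigma^{far}(iy')|\rangle\lesssim\Gamma(y'+\alpha)/L=o(\Gamma).\tag{21}$$

Now apply Lemmas 1 and 3 at $z=iy'$, with $\omega=\theta/\Gamma$. The error is $\lesssim(\theta+\theta^2)\alpha/y'\to0$. Lemma 5 applies at $y'$ as well, because $y'/B\to0$. Together with (21), this gives $\langle e^{i\theta\Sigma(iy)/\Gamma}\rangle\to e^{-\Lambda_{M_0}(\theta)}$. Hence

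$$\Gamma\langle G_{00}(iy)\rangle\to i\int_0^\infty e^{-\theta y/\Gamma-\Lambda_{M_0}(\theta)}d\theta,$$

which is the transform of $P_{M_0}$. ∎

*Proof of Theorem 3(b).* Sufficiency is contained in (a). Conversely, suppose $\rho\to P_\infty$. In units of $\Gamma$ the second moment of $\rho$ is $\lesssim b/\ell$, and that of $P_\infty$ is infinite. Hence $\ell/b\to0$. Once $\ell+S\to\infty$ is known, (a) forces $M\to\infty$, because $P_M$ has an atom for finite $M$. So suppose that $\ell$ and $S$ are bounded along a subsequence. There are two cases.

First let $\ell\to0$, so that $V/\Gamma\to\infty$. The middle expression in (18) is at least $1/4$ when $|\Sigma|\ge L$. By tightness of $\rho$, for each $\delta>0$ there is a constant $c$ such that $|\Sigma(ic\Gamma)|<c\Gamma$ with probability at least $1-\delta$. Since $t_{00}$ is independent of $\Sigma^\circ$, it lies in some fixed interval of length $2c\Gamma$ with probability at least $1-\delta$. But $t_{00}$ is symmetric, and has size of order $V$ with probability $\gtrsim1/S$. For small $\delta$ this is a contradiction.

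Now let $\ell$ have a positive limit. Choose units with $\alpha=1$. Then $\Gamma\to\Gamma_0>0$, $V$ is bounded, and $b\to\infty$. Fix a large $N$. By Lemma 2 with $L=\infty$ and by Lemma 3, there is an integer $k\in[N,2N]$ with $\langle|\Sigma(k+i)|^2\rangle\le C$, where $C$ does not depend on $N$. Along a further subsequence $k$ is constant. At $z=k+i$,

$$k^2\operatorname{Im}G_{00}\ge\frac{k^2(1+\operatorname{Im}\Sigma)}{(k+1+|\Sigma|)^2}\ge(1+\operatorname{Im}\Sigma)\Big(1-\frac{2(1+|\Sigma|)}k\Big).$$

By (15), $\langle\xi_0\rangle=O(1/N)$. So (8) gives $\langle\operatorname{Im}\Sigma\rangle\ge\sum_js_j\langle\operatorname{Im}G_{00}(z-j)\rangle-O(1/N)$.

Put $a=1+\Gamma_0/2$. By assumption, $\langle\operatorname{Im}G_{00}(n+i)\rangle\to a/(n^2+a^2)$ for each $n$. Also $s_j\to\Gamma_0/2\pi$ for each $j$. Fatou's lemma yields

$$1+\frac{\Gamma_0}2\ge\frac{k^2a}{k^2+a^2}\ge1+\frac{\Gamma_0}{2\pi}\sum_{n\in\mathbb Z}\frac a{n^2+a^2}-O(1/N)=1+\frac{\Gamma_0}2\coth(\pi a)-O(1/N).$$

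Since $\coth(\pi a)>1$, this is impossible for large $N$. ∎

*Proof of Theorem 3(c).* Again it suffices to consider $z=iy$ with $y/\Gamma\ge1$ fixed. If $\ell/S\to\infty$, then $V/\Gamma\to0$ and $\ell\to\infty$. Lemmas 2 and 3 give $\operatorname{Var}\Sigma(iy)=o(\Gamma^2)$, so $\Gamma G_{00}(iy)$ concentrates at its mean.

If $\ell/S\to0$, put $\lambda_0=-\operatorname{Re}\Sigma(i\Gamma)$. Then (20) and (21) give $\Sigma(iy)=-\lambda_0+o(\Gamma)$ in probability. ∎

*Proof of Theorem 2.* Assume $\ell+S\to\infty$ and pass to subsequences. If $M\to0$, both $\rho$ and $\rho_*$ are within $O(M)$ of $\delta_0$ in total variation. So let $M\gtrsim1$, and note that $\varepsilon S\asymp\max(S/\ell,1/M)$.

If $S/\ell$ is bounded, then $\ell\to\infty$ and $\varepsilon\to0$, so Theorem 1 applies. If $S/\ell\to\infty$, then $\ell/b=\ell/(SM)\to0$ and $\gamma=\Gamma$. Theorem 3(a) then gives the same limit for $\rho$ and $\rho_*$.

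Conversely, let $\ell$ and $S$ be bounded along a subsequence. Then $\ell/b\to0$, $M\to\infty$ and $\gamma=\Gamma$. By Theorem 3, $\rho_*$ converges to $P_\infty$ and $\rho$ does not. ∎

These results separate the roles of the scaling parameters. The ratio $\ell/b=2\pi/\kappa^2$, with $\kappa$ the control parameter of [3], measures the width of the line against the energy band. For a narrow line, $M$ fixes the shape through (5). The sum $\ell+S$ decides whether the discreteness of the unperturbed levels can be ignored. In particular, very sparse matrices obey both (3) and the BW law even when $\Gamma$ is far below the level spacing.

The remaining parameter $\ell/S$ counts the directly coupled states within the width of the line. When it is large, a single matrix has a Lorentzian LDOS. When it is small, the same averaged curve describes only the random position of one sharp peak. The distinction between averaged and individual line shapes was studied non-rigorously on trees of large connectivity in [11], and the appearance of Cauchy laws in such sums is explained in general in [12].

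All our statements concern the LDOS at positive energy resolution. The power 7 and the logarithm in (4) are not claimed to be optimal, and for dense mean-field matrices the local laws of [6] reach finer scales. The symmetry of the entry distribution is used in the proofs and remains an assumption.

---

[1] E. P. Wigner, Ann. Math. **62**, 548 (1955); **65**, 203 (1957).

[2] V. V. Flambaum, A. A. Gribakina, G. F. Gribakin and M. G. Kozlov, Phys. Rev. A **50**, 267 (1994).

[3] Y. V. Fyodorov, O. A. Chubykalo, F. M. Izrailev and G. Casati, Phys. Rev. Lett. **76**, 1603 (1996); arXiv:chao-dyn/9509011.

[4] D. Shlyakhtenko, Int. Math. Res. Not. **1996**, 1013; F. Benaych-Georges and N. Enriquez, arXiv:1104.1983.

[5] O. Khorunzhy, M. Shcherbina and V. Vengerovsky, J. Math. Phys. **45**, 1648 (2004); C. Bordenave and M. Lelarge, Random Struct. Algorithms **37**, 332 (2010); L. Avena, R. S. Hazra and N. Malhotra, arXiv:2312.02805.

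[6] P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019); L. Benigni, Ann. Inst. H. Poincaré Probab. Stat. **56**, 2822 (2020); G. Cipolloni, L. Erdős and J. Henheik, arXiv:2607.02446.

[7] L. Erdős, J. Henheik, J. Reker and V. Riabov, arXiv:2310.06677.

[8] J. O. Lee and I. Yeo, arXiv:2507.02298.

[9] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Ch. 3.

[10] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 19.

[11] A. D. Mirlin and Y. V. Fyodorov, Phys. Rev. B **56**, 13393 (1997); arXiv:cond-mat/9702120.

[12] M. Aizenman and S. Warzel, arXiv:1312.7769.
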